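# The nonlocal bi-axial isoperimetric problem: all exponents, exact minimizers and sharp thresholds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study sets of $n$ lattice points that minimize the bi-axial nonlocal perimeter with kernel $r^{-\lambda}$. For $\lambda>1.8$, Jacquier, Ruszel and Spitoni placed the minimizers in a list of $O(n^{1/4})$ shapes. We solve the problem for every $\lambda>1$, and indeed for every strictly decreasing summable kernel. For $\lambda\ge 3/2$ and $n\neq5$ we reduce their list to two explicit shapes, and we determine asymptotically which of the two wins. The exponent $3/2$ is sharp: below it, the earlier list misses the minimizer for infinitely many $n$, and exactly one further candidate is needed for large $n$.

## 1. Previous work and new results

Let $J:\{1,2,\dots\}\to(0,\infty)$ be summable. For a finite set $P\subset\mathbb Z^2$ (a polyomino, not necessarily connected), put
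$$\operatorname{Per}_J(P)=\sum J(|x-y|),$$
where the sum is over all $x\in P$ and $y\notin P$ in a common row or column. A *minimizer* is a set minimizing $\operatorname{Per}_J$ among sets of a given size $n$. The kernel $J(r)=r^{-\lambda}$, $\lambda>1$, gives the nonlocal bi-axial perimeter of [JRS].

Set
$$l=\lfloor\sqrt n\rfloor,\qquad p=\lceil2\sqrt n\,\rceil,\qquad A=\Big\lceil\tfrac12\big(p-\sqrt{p^2-4n}\big)\Big\rceil .$$
For $1\le a\le l$ write $n=aq+k$ with $0\le k<a$, so that $q\ge a$. Let $S_a$ be the $a\times q$ rectangle with a bar of $k$ cells attached along a side of length $a$. We identify shapes that differ by a lattice symmetry or by the position of the bar along that side. Neither affects the perimeter. With
$$w(i)=\sum_{r\ge i}J(r),\qquad F(t)=\sum_{i=1}^t w(i)=\sum_{r\ge1}\min(t,r)J(r),$$
we have (see Step 1 of Section 2)
$$E_a:=\tfrac12\operatorname{Per}_J(S_a)=qF(a)+aF(q)+F(k)+k\,w(q+1).$$

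### What was known

The least classical perimeter of $n$ cells is $2p$ [HH, AC]. The shapes $S_a$ attaining it form the family
$$\mathscr M_n=\{S_A,S_{A+1},\dots,S_l\},$$
whose size is of order $n^{1/4}$ for typical $n$. The main theorem of Jacquier, Ruszel and Spitoni [JRS], in the form given in their Propositions 4 and 5, says that for $\lambda>1.8$ and all $n$,
$$\text{every minimizer belongs to }\mathscr M_n. \tag{$*$}$$
They remark that $1.8$ can be lowered to about $1.78788$. (The remark in Section 6 explains why their theorem must be read as $(*)$.)

I know of no stronger result on this problem. Two general results are related. The entropy inequality of Diskin and Samotij [DS] for product graphs is sharp at special sizes attained by product sets. Onn [O] gives a polynomial-time algorithm for minimizing separable functions over Young diagrams. Neither describes the minimizers for general $n$.

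### What is new

**Theorem 1 (all decreasing kernels).** Let $J$ be positive, summable and strictly decreasing. For every $n$, the minimizers are exactly the shapes $S_a$, $1\le a\le l$, for which $E_a$ is least. In particular, the sharp isoperimetric inequality is
$$\operatorname{Per}_J(P)\ge2\min_{1\le a\le l}E_a\qquad(|P|=n).$$

In the remaining theorems $J(r)=r^{-\lambda}$. Let $\lambda_*\approx1.7217$ be the root of
$$2\cdot2^{-\lambda}+2\cdot3^{-\lambda}+4^{-\lambda}=1.$$

**Theorem 2 (two shapes).** If $\lambda\ge3/2$ and $n\ne5$, every minimizer is $S_A$ or $S_l$. Hence
$$\min_{|P|=n}\operatorname{Per}_J(P)=2\min(E_A,E_l).$$
For $n=5$, statement $(*)$ holds if and only if $\lambda>\lambda_*$. Thus $(*)$ holds for all $n$ if and only if $\lambda>\lambda_*$.

**Theorem 3 (the exponent $3/2$ is sharp).** Let $1<\lambda<3/2$. For all sufficiently large $n$, every minimizer is $S_{A-1}$, $S_A$ or $S_l$. The shape $S_{A-1}\notin\mathscr M_n$ is the unique minimizer for infinitely many $n$. The set of $n$ for which $(*)$ fails has density zero.

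Let $\theta_n=k/l$, where $1\le k\le l$ and $k\equiv n \pmod l$.

**Theorem 4 (which shape wins).** For each $\lambda>1$, the equation
$$\int_\theta^1y^{1-\lambda}\,dy=\lambda(1-\theta)$$
has a unique root $\theta(\lambda)\in(0,1)$. Fix $\varepsilon>0$. For all large $n$:

- if $\theta_n\le\theta(\lambda)-\varepsilon$, then $E_l<E_A$;
- if $\theta_n\ge\theta(\lambda)+\varepsilon$ and $A\ne l$, then $E_A<E_l$.

The set of $n$ for which $S_l$ is a minimizer has density $\theta(\lambda)$.

For example, $\theta(3/2)=1/9$ and $\theta(3)=1/3$.

We use one classical theorem. Write $[a]=\{1,\dots,a\}$.

**Lindsey's theorem** ([L]; see also [C]). Let $e\le a$. Among subsets of $[e]\times[a]$ of a given size, the number of pairs of points in a common row or column is maximized by filling the columns $\{1\}\times[a],\{2\}\times[a],\dots$ in turn.

## 2. Proof of Theorem 1

Since $J>0$, the function $w$ is strictly decreasing and $F$ is strictly concave on the nonnegative integers.

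For nonincreasing sequences $c,c^*$ of nonnegative integers with the same sum, write $c\prec c^*$ if every partial sum of $c$ is at most the corresponding partial sum of $c^*$. The identity $\sum_i(c_i-r)_+=\max_{t\ge0}(c_1+\dots+c_t-tr)$ gives
$$c\prec c^*\ \Longrightarrow\ \sum_i\min(c_i,r)\ge\sum_i\min(c_i^*,r)\quad\text{for all }r. \tag{1}$$
Equality for all $r$ forces $c=c^*$. Hence $c\prec c^*$ implies $\sum F(c_i)\ge\sum F(c_i^*)$, with equality only if $c=c^*$.

**Step 1: reduction to Young diagrams.** A row or column meeting $P$ at positions $x_1<\dots<x_t$ contributes
$$2t\,w(1)-2\sum_{i<j}J(x_j-x_i)\ \ge\ 2t\,w(1)-2\sum_{i<j}J(j-i)=2F(t).$$
Equality holds exactly when the positions are consecutive.

Let $(r_j)$ and $(c_i)$ be the row and column sizes of $P$, in nonincreasing order. Let $Y=\{(i,j):1\le i\le r_j\}$ be the Young diagram with these rows, and let $(c_i^*)$ be its column sizes. As in the easy half of the Gale–Ryser theorem,
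$$\sum_{i\le t}c_i\le\sum_j\min(r_j,t)=\sum_{i\le t}c_i^*.$$
Therefore
$$\tfrac12\operatorname{Per}_J(P)\ \ge\ E(Y):=\sum_jF(r_j)+\sum_iF(c^*_i)=\sum_{(i,j)\in Y}\big(w(i)+w(j)\big),$$
and $E(Y)=\frac12\operatorname{Per}_J(Y)$.

From now on let $P$ be a minimizer. Then $Y$ minimizes $E$ among Young diagrams of size $n$. Moreover, $P$ has the same row and column sizes as $Y$, and its rows and columns are intervals.

**Step 2: reflecting one arm.** This step is in the spirit of the reflection moves of [KR]. Let $[a]^2$ be the largest square contained in $Y$. For $j\le a$, let row $j$ have length $a+\alpha_j$ and column $j$ have height $a+\beta_j$.

Move each cell $(j,a+t)$, $1\le t\le\beta_j$, to $(a+\alpha_j+t,j)$. The result is the Young diagram with rows $a+\alpha_j+\beta_j$. The weight of a moved cell changes by $w(a+\alpha_j+t)-w(a+t)\le0$. If $\alpha_1,\beta_1>0$, the total change is negative, which is impossible.

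After transposing if necessary, $Y$ therefore has exactly $a$ rows and $b\ge a$ columns of height $a$. Call these columns *full*, and call its other $e$ nonempty columns *partial*.

**Step 3: $e<a$.** We use a midpoint argument, as in the study of vertices of partition polytopes [S].

Suppose $e\ge a$. Among any $a$ integers, some nonempty subfamily has sum divisible by $a$. So some family $\mathcal C$ of partial columns has total height $ta$ with $1\le t<a\le b$. Form two Young diagrams of size $n$:

- $Y^+$, by deleting $\mathcal C$ and adding $t$ full columns;
- $Y^-$, by deleting $t$ full columns and adding a second copy of $\mathcal C$.

The column contribution to $E(Y)$ is the average of those of $Y^+$ and $Y^-$. Each row length of $Y$ is the average of the corresponding row lengths of $Y^\pm$, and their $a$-th rows have lengths $b\pm t$. Strict concavity gives $E(Y)>\frac12(E(Y^+)+E(Y^-))$, a contradiction.

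**Step 4: $e\le1$.** Suppose $2\le e<a$. Translate the partial columns to form a Young diagram $Z\subset[e]\times[a]$. Let $Z^*\neq Z$ be the diagram of the same size obtained by filling columns of height $a$ in turn. Write
$$w(b+i)+w(j)=\xi(i)+\eta(j)-(i+j)J(a),$$
where $\xi(i)=w(b+i)+iJ(a)$ and $\eta(j)=w(j)+jJ(a)$. Since $b\ge a$, the function $\xi$ is strictly increasing. The function $\eta$ is decreasing on $[a]$.

The column sequence of $Z$ is $\prec$ that of $Z^*$ and differs from it. Summation by parts gives $\sum_{Z^*}\xi(i)<\sum_Z\xi(i)$.

By (1), $Z^*$ has at most as many cells as $Z$ in the lowest $r$ rows, for every $r$. Hence $\sum_{Z^*}\eta(j)\le\sum_Z\eta(j)$.

A Young diagram has $\sum(i+j-2)$ pairs of cells in a common row or column. So Lindsey's theorem gives $\sum_{Z^*}(i+j)\ge\sum_Z(i+j)$.

Replacing $Z$ by $Z^*$ therefore strictly lowers $E$, a contradiction.

**Step 5: recovering $P$.** The set $P$ has $a$ nonempty rows, $b\ge a$ columns of size $a$, and at most one shorter column. Columns are intervals, so the rows are consecutive. Some row misses the shorter column and is an interval, so the full columns are consecutive. If the shorter column exists, a row meeting it shows that it is adjacent to them. Thus $P=S_a$.

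Minimizers exist by Step 1, so the theorem follows. ∎

## 3. Preliminaries on the shapes $S_a$

From now on $J(r)=r^{-\lambda}$ and $s=\lambda-1$. If $n=aq+k$ with $0\le k\le a$, then
$$E_a=\sum_{r\ge1}N_r(a)J(r),\qquad N_r(a)=\min(n,ar)+q\min(a,r)+\min(k,r). \tag{2}$$
The first term of $N_r(a)$ comes from the rows, and the other two from the columns.

Put $\pi(a)=a+n/a$, which decreases on $[1,\sqrt n]$. The classical perimeter of $S_a$ is $2N_1(a)=2\lceil\pi(a)\rceil$. We have $\lceil\pi(l)\rceil=p$, and $A$ is the least $a$ with $\pi(a)\le p$. Define
$$B=p-A,\qquad\delta=B-A,\qquad m=AB-n .$$

From $p-1<\pi(A)\le p$ we get $0\le m<A$. From $(A-1)(B+1)<n$ we get $m\le\delta$. Also $(p-1)^2<4n$, and squares are $0$ or $1$ modulo $4$, so $(p-1)^2\le4n-3$. Expanding this inequality gives
$$0\le m\le\delta,\qquad(\delta-1)^2+4m\le4A-3,\qquad(m+1)^2\le4A-3. \tag{3}$$
In particular, $m,\delta=O(\sqrt l)$ and $A,B=l+O(\sqrt l)$.

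**Lemma 5.** Let $a<a'\le l$ and $N_1(a)>N_1(a')$. If $E_a>E_{a'}$ for one exponent, then the same holds for every larger exponent.

*Proof.* Put $D_r=N_r(a)-N_r(a')$. By (2):

- for $r\le a$, we have $N_r(a)>r(N_1(a)-1)\ge rN_1(a')\ge N_r(a')$, so $D_r>0$;
- for $a\le r<a'$, we have $D_{r+1}-D_r\le a-a'<0$;
- for $r\ge a'$, we have $D_r=\min(n,ar)-\min(n,a'r)\le0$.

So there is an $r_0$ with $D_r\ge0$ for $r\le r_0$ and $D_r\le0$ for $r>r_0$. Every term of
$$r_0^\lambda(E_a-E_{a'})=\sum_rD_r\,(r_0/r)^\lambda$$
is then nondecreasing in $\lambda$. ∎

## 4. The shapes with $a<A$

In this section $0<s\le1/2$ and $A\ge2$.

### 4.1 A lower bound for $E_a-E_A$

Let $M(a)=\sum_{r\le a}r^{-s}$, and extend $M$ linearly between integers. It is concave. Put
$$\gamma_a=M(a)-(a+1)^{1-s}.$$
Then $\gamma_{a+1}-\gamma_a\ge s(a+1)^{-s}>0$, and $\gamma_a\sim\frac{s}{1-s}a^{1-s}$.

By (2), $E_a=\Phi(a)+\rho(a,k)$, where
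$$\Phi(a)=\frac naF(a)+\sum_r\min(n,ar)J(r),\qquad \rho(a,k)=\sum_{r\le a}\Big(\min(k,r)-\frac{kr}a\Big)J(r)\ge0 .$$
For $a<l$ we have
$$\Phi(a)-\Phi(a+1)=\frac{nM(a)}{a(a+1)}-\sum_r\min\big(r,(n-ar)_+\big)J(r). \tag{4}$$
If $n=aq+k$ with $0\le k<a$, the last sum is at most $M(q-1)+kJ(q)\le M(n/a-1)$.

Define
$$g_a(y)=\frac{y\,M(a)}{a+1}-M(y-1).$$
This function is convex. It vanishes at $y=a+1$ and has right derivative $\gamma_a/(a+1)$ there. Hence
$$\Phi(a)-\Phi(a+1)\ \ge\ g_a(n/a)\ \ge\ \big(\pi(a)-\pi(a+1)\big)\gamma_a . \tag{5}$$

We have $\pi(A)=p-m/A$. For $a=A-u$ with $u\ge1$, we have $\pi(a)=p+\kappa_a/a$, where
$$\kappa_a=u(\delta+u)-m\ge u^2 .$$
Furthermore, $\rho(A,A-m)=\frac mA\gamma_{A-1}+L$, where
$$L:=mA^{-s}-\sum_{r<A}(r-A+m)_+J(r)\ \le\ mA^{-s}-\binom m2(A-1)^{-\lambda}. \tag{6}$$

Sum (5) from $a$ to $A-1$. The coefficients of the $\gamma$'s are positive and add up to $\kappa_a/a+m/A$, and the last one exceeds $m/A$. Subtracting $\rho(A,A-m)$ and using that $\gamma$ increases, we obtain
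$$E_a-E_A\ \ge\ \Phi(a)-E_A\ \ge\ \frac{\kappa_a}{a}\gamma_a-L\qquad(a<A). \tag{7}$$

Note that $\kappa_a\equiv n\pmod a$. If $\kappa_a\le a$, we can keep the term $\rho(a,\kappa_a)$ and get
$$E_a-E_A\ge h_a(\kappa_a)-L,\qquad h_a(k):=\sum_{r\le a}\min(k,r)J(r)-\frac ka(a+1)^{1-s}. \tag{8}$$
The function $h_a$ is concave.

### 4.2 The exponent $3/2$

**Proposition 6.** If $\lambda\ge3/2$, $n\ne5$ and $a<A$, then $S_a$ is not a minimizer.

*Proof.* We show at $\lambda=3/2$ that $E_1>E_2$, and that $E_a>E_A$ for $2\le a<A$. Since $A\ge2$ forces $n\ge4$, in each comparison the second shape has smaller classical perimeter. Lemma 5 then covers all $\lambda\ge 3/2$.

We use $\zeta(3/2)>2.612$, $\zeta(1/2)>-1.461$, and
$$\gamma_3>0.284,\qquad\gamma_4>0.548,\qquad\gamma_5>0.782,\qquad\gamma_6>0.994 .$$
Put $t=A^{-1/2}$. By (6), $L\le mt-\binom m2t^3$. For $A=4,5,6$, (3) gives $m\le2,3,3$ respectively, and then (6) gives
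$$L<0.81\ \ (A=4),\qquad L<0.97\ \ (A=5),\qquad L<0.96\ \ (A=6). \tag{9}$$

**Case 1: $a=1$.** By (4) and $\rho(2,1)=1/2$,
$$E_1-E_2=\lfloor n/2\rfloor-X_n,\qquad X_n=\sum_{r<n}\min(r,n-r)J(r). \tag{10}$$
Direct evaluation gives $X_4<1.91$, $X_6<2.63$ and $X_7<2.91$. For $n\ge7$,
$$X_{n+1}-X_n=\sum_{(n+1)/2\le r\le n}r^{-3/2}\le\sqrt{\frac2{n+1}}\le\frac12 .$$
So $X_n<(n-1)/2$ for $n\ge7$. Thus $E_1>E_2$ for all $n\ge4$ other than $5$.

**Case 2: $a=A-1\ge2$.** If $A\ge4$ and $m=0$, then $L=0$ and (7) suffices.

By (3), exactly fifteen values of $n$ have $A=3$, or $A=4$ and $m\ge1$. For these, the table lists all nonzero values of $D_r=N_r(A-1)-N_r(A)$, computed from (2). Its last column is a lower bound for $E_{A-1}-E_A=\sum_rD_rr^{-3/2}$.

| $A$ | $n$ | $D_1,D_2,\dots$ | bound |
|---|---|---|---|
| 3 | 9 | 1, 1, −3, −1 | 0.65 |
| 3 | 11 | 1, 1, −3, −3, −1 | 0.31 |
| 3 | 12 | 1, 2, −3, −4, −2 | 0.45 |
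| 3 | 13 | 1, 2, −3, −4, −3, −1 | 0.29 |
| 3 | 14 | 1, 2, −3, −4, −4, −2 | 0.13 |
| 3 | 15 | 2, 3, −3, −4, −5, −3, −1 | 1.27 |
| 3 | 17 | 2, 3, −3, −4, −5, −5, −3, −1 | 0.98 |
| 3 | 18 | 2, 4, −3, −4, −5, −6, −4, −2 | 1.17 |
| 3 | 21 | 3, 5, −3, −4, −5, −6, −7, −5, −3, −1 | 2.09 |
| 4 | 19 | 1, 1, 1, −4, −4, −1 | 0.62 |
| 4 | 22 | 1, 1, 2, −4, −5, −4, −1 | 0.46 |
| 4 | 23 | 1, 2, 2, −4, −5, −5, −2 | 0.69 |
| 4 | 26 | 1, 2, 3, −4, −5, −6, −5, −2 | 0.57 |
| 4 | 27 | 1, 2, 3, −4, −5, −6, −6, −3 | 0.47 |
| 4 | 31 | 2, 3, 4, −4, −5, −6, −7, −7, −4, −1 | 1.60 |

Now let $A\ge5$ and $m\ge1$. By (3), $(\delta-1)^2\le4A-7<(A-1)^2$, so $\delta\le A-1$. Hence
$$1\le\kappa_a=\delta+1-m\le A-m\le a.$$
By (8) and concavity, it suffices to prove $h_a(A-m)>L$ and $h_a(1)>L$.

For the first inequality, the sums involving $(r-A+m)_+$ cancel, leaving
$$h_a(A-m)-L=M(a)-\frac{(A-m)\sqrt A}{A-1}-\frac m{\sqrt A}.$$
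This increases with $m$. So it is at least $\gamma_a-A^{-1/2}\ge\gamma_4-5^{-1/2}>0$.

For the second inequality, if $A=5$ then $h_4(1)>1.11>L$. Suppose $A\ge6$. The expression $mt-\binom m2t^3$ increases for $m\le A$, and $m\le2/t-1\le A$. Therefore
$$L\le2-3t+3t^2-t^3.$$
Also $w(A)\le t^3+2t$, so
$$h_a(1)=\zeta(3/2)-w(A)-\frac t{1-t^2}\ \ge\ 2.612-(2t+t^3)-(t+1.2\,t^3).$$
It follows that $h_a(1)-L\ge0.612-3t^2-1.2\,t^3>0$, because $t^2\le1/6$.

**Case 3: $2\le a\le A-2$.** For every $x\ge2$, the convex function $g_x$ is positive and increasing on $[x+3,\infty)$. For $x\ge3$ this follows from $\gamma_x>0$. For $x=2$ it follows from $g_2(3)=0$ and $g_2(5)>0.06$.

If $x\le A-2$, then $n/x\ge A^2/(A-2)>x+3$. So (5) gives $E_a\ge\Phi(a)\ge\Phi(A-2)$. It remains to prove $\Phi(A-2)>E_A$.

*Suppose $A\in\{4,5,6\}$.* By (5) and (7),
$$\Phi(A-2)-E_A\ \ge\ g_{A-2}\Big(\frac n{A-2}\Big)+\frac{\gamma_{A-1}}{A-1}-L .$$
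This is positive if $m=0$. If $m\ge1$, then $n=A^2+A\delta-m\ge A^2+A-1$. The claim then follows from (9) and
$$g_2(\tfrac{19}2)+\tfrac{\gamma_3}3>0.95,\qquad g_3(\tfrac{29}3)+\tfrac{\gamma_4}4>1.05,\qquad g_4(\tfrac{41}4)+\tfrac{\gamma_5}5>1.07 .$$

*Suppose $A\ge7$.* We claim that
$$\frac{\gamma_{A-2}}{A-2}\ge t-1.56\,t^2. \tag{11}$$
For $A=7,8$ this follows from the bounds on $\gamma_5,\gamma_6$.

By convexity of $r^{-1/2}$, the sequence $M(x)-2\sqrt{x+1/2}$ decreases, and its limit is $\zeta(1/2)$. Since $2\sqrt{x+1/2}\ge\sqrt x+\sqrt{x+1}$, we get $\gamma_x\ge\sqrt x-1.461$. For $A\ge9$ we have $t\le1/3$, and
$$(A-2)^{-1/2}\ge t+t^3,\qquad (A-2)^{-1}\le t^2+\tfrac{18}7t^4.$$
Therefore
$$\frac{\gamma_{A-2}}{A-2}\ge t-t^2(1.461-t+3.76\,t^2)\ge t-1.56\,t^2,$$
which proves (11).

Finally, $\kappa_{A-2}=2\delta+4-m\ge m+4$. Put $z=mt$. By (7) and (11),
$$\begin{aligned}\Phi(A-2)-E_A&\ge(m+4)(t-1.56\,t^2)-mt+\tbinom m2t^3\\&=t\Big[4-6.24\,t-\big(1.56+\tfrac t2\big)z+\tfrac12z^2\Big]\\&\ge t\Big[4-6.24\,t-\tfrac12\big(1.56+\tfrac t2\big)^2\Big]>0,\end{aligned}$$
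because $t<0.378$. ∎

## 5. The shapes with $A\le a\le l$

In this section $\lambda>1$ is arbitrary. For $A\le x\le l$ put
$$m_x=x(p-x)-n,\qquad k_x=x-m_x,\qquad q_x=p-1-x,\qquad d_x=p-1-2x .$$
Then $n=xq_x+k_x$ with $1\le k_x\le x$, and $m_A=m$. For $A\le x<l$ we have
$$m_{x+1}=m_x+d_x,\qquad k_{x+1}=k_x-(d_x-1),\qquad d_x\ge2.$$
The last inequality holds because $A<l$ forces $n\neq l^2$, and hence $p\ge2l+1$.

By (2),
$$N_r(x+1)-N_r(x)=\begin{cases}\min(k_{x+1},r)-\min(k_x,r),&r\le x,\\ r,&x<r<q_x,\\ k_x=q_x-m_{x+1},&r=q_x,\\0,&r>q_x.\end{cases}$$
Therefore
$$E_{x+1}-E_x=U_x-T_x(J), \tag{12}$$
where
$$U_x=\sum_{r=x+1}^{p-1-x}r^{-s},\qquad T_x(f)=m_{x+1}f(q_x)+\sum_{i=k_{x+1}+1}^{k_x}\ \sum_{r=i}^xf(r).$$
The functional $T_x$ is linear and positive. On the constant function $1$ it takes the value
$$T_x(1)=\sum_{y=m_x+1}^{m_{x+1}}y=d_x\,\frac{m_x+m_{x+1}+1}2 . \tag{13}$$

**Proposition 7.** If $A<a<l$, then $E_a>\min(E_A,E_{a+1})$. In particular, $S_a$ is not a minimizer.

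*Proof.* Write $j=a-A$, $d=d_a$ and $k=k_a$. Then $\sum_{x=A}^{a-1}d_x=j(d+j+1)$. It suffices to prove
$$\frac{E_{a+1}-E_a}{d}<\frac{E_a-E_A}{j(d+j+1)}. \tag{14}$$

The ratio $U_x/d_x$ is the average of the convex function $r^{-s}$ over an integer interval centred at $p/2$. This interval shrinks as $x$ grows, so $U_a/d_a\le U_x/d_x$ for $x<a$.

Put $c=J(q_a)>0$ and $f=(J-c)_+$. The function $f$ is convex and nonincreasing, and it vanishes on $[q_a,\infty)$. We have $T_x(J)\le cT_x(1)+T_x(f)$, with equality for $x=a$. By (13), $T_x(1)/d_x$ is strictly increasing in $x$. So (14) follows once we show
$$\Sigma:=\sum_{x=A}^{a-1}T_x(f)\ \le\ \frac{j(d+j+1)}d\,T_a(f). \tag{15}$$

Put
$$v(i)=\sum_{r=i}^af(r),\qquad K=k_A-k=j(d+j),\qquad W=a+1-k=m_a+1.$$
Since $m\le\delta=d+2j+1$, we have
$$K<W=m+j(d+j+1)+1\le(j+1)(d+j+2).$$
Since $f(q_x)=0$ for $x\le a$, we also have
$$\Sigma\le\sum_{t=1}^Kv(k+t),\qquad T_a(f)\ge(d-1)v(k).$$

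*Suppose $d\ge3$.* As $f$ is nonincreasing, $v(k+t)\le(1-t/W)v(k)$. So
$$\Sigma\le K\Big(1-\frac{K+1}{2W}\Big)v(k).$$
This gives (15) provided that $\frac{K+1}{2W}\ge\frac{j+1}{d(d+j)}$. Now $K+1\ge(j+1)^2$ and $d+j\ge4$, so indeed
$$\frac{K+1}{2W}\ge\frac{j+1}{2(d+j+2)}\ge\frac{j+1}{d(d+j)} .$$

*Suppose $d=2$.* We need $\Sigma\le\frac12j(j+3)v(k)$. Here $f(a+2)=0$, so by convexity $f(r)/(a+2-r)$ is nonincreasing for $r\le a$. Consequently
$$\frac{v(k+t)}{v(k)}\le\frac{\sum_{r=k+t}^a(a+2-r)}{\sum_{r=k}^a(a+2-r)}=\Big(1-\frac tW\Big)\Big(1-\frac t{W+3}\Big).$$
Let $G(W)$ be the sum of the right side over $1\le t\le K=j(j+2)$. Then $\Sigma\le G(W)v(k)$. The function $G$ increases with $W$, and $W\le(j+1)(j+4)$.

- If $j\ge4$, extending the sum to all $t<W$ gives $G(W)\le\frac{(W-1)(W+4)}{3(W+3)}<\frac W3\le\frac{j(j+3)}2$.
- If $j=3$, then $G(W)\le G(28)=7180/868<9$.
- If $j=2$, then $G(W)\le G(18)=1824/378<5$.
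- If $j=1$ and $W\le9$, then $G(W)\le G(9)=212/108<2$.

The only remaining case is $j=1$, $W=10$. Write $f_i=f(k+i)$, so that $f_{11}=0$. From the definition of $T_{a-1}$,
$$2v(k)-\Sigma=2f_0+f_1+2f_9-(f_3+f_4+\dots+f_8).$$
Convexity and monotonicity give
$$f_3+f_8\le f_0+f_{11},\qquad f_4+f_5\le f_0+f_9,\qquad f_6+f_7\le f_4+f_9\le f_1+f_9 .$$
Adding these shows $\Sigma\le2v(k)$. ∎

**Proof of Theorem 2.** For $n\ne5$, combine Theorem 1 with Propositions 6 and 7.

For $n=5$ we have $A=l=2$, so the only candidates are $S_1\notin\mathscr M_5$ and $S_2\in\mathscr M_5$. By (2),
$$E_1-E_2=1-2\cdot2^{-\lambda}-2\cdot3^{-\lambda}-4^{-\lambda}.$$
This is positive exactly when $\lambda>\lambda_*$. ∎

## 6. Large $n$

In this section $\lambda$ is fixed, and implied constants may depend on it.

**Lemma 8.** Along any sequence $n\to\infty$ with $m_l=o(l)$, eventually $E_x<E_{x+1}$ for all $A\le x<l$.

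*Proof.* In (12) we have $U_x\ge d_xB^{-s}$. Eventually, every argument of $J$ in $T_x(J)$ is at least $k_l\ge l/2$. So (13) gives
$$T_x(J)\le d_x\,m_l\,(l/2)^{-\lambda}=d_x\cdot o(l^{-s}),$$
uniformly in $x$. Since $B\sim l$, the claim follows. ∎

### Proof of Theorem 3

Here $0<s<1/2$.

**Three candidates.** Let $n$ be large, and let $S_a$ be a minimizer with $a<A$. Write $\kappa=\kappa_a$. We have
$$n\,w(a)\le E_a\le E_A\le pF(B)=O(n^{1-s/2}),$$
so $a\to\infty$ as $n\to\infty$. Hence $\gamma_a\ge ca^{1-s}$ for a constant $c>0$.

By (6) and (7), $0\ge c\kappa a^{-s}-mA^{-s}$. Thus $\kappa\le m/c=O(\sqrt A)$. Since $\kappa\ge(A-a)^2$, it follows that $a\sim A$ and $\kappa\le a$. Now (8), together with $M(\kappa)\ge\kappa^{1-s}$, gives
$$0\ \ge\ E_a-E_A\ \ge\ \kappa^{1-s}-(2\kappa+m)A^{-s}. \tag{16}$$

If $a\le A-2$, then $\kappa>m$, and (16) gives $\kappa^s\ge A^s/3$. This contradicts $\kappa=O(\sqrt A)$. So $a=A-1$. With Theorem 1 and Proposition 7, this proves the first assertion.

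**Density zero.** For such an $n$, (16) gives
$$\kappa=O(A^\sigma),\qquad \sigma=\frac{1/2-s}{1-s}<\frac12.$$
Also $n=(A-1)(A+\delta+1)+\kappa$, with $A\le\sqrt n$ and $\delta=O(\sqrt A)$. Counting triples $(A,\delta,\kappa)$ shows that $(*)$ fails for only $O(N^{3/4+\sigma/2})=o(N)$ integers $n\le N$.

**Infinitely many failures.** Fix $\tau\in(s,1/2)$. For a large integer $A$, put
$$\delta=\lfloor A^\tau\rfloor,\qquad n=A(A+\delta)-\delta=(A-1)(A+\delta+1)+1 .$$
We have $(2A+\delta)^2-4n=\delta^2+4\delta=o(A)$. So $p=2A+\delta$, the symbols $A$ and $\delta$ have their earlier meanings, and $m=\delta$. Also $m_l\le p^2/4-n=o(l)$. By Lemma 8, $S_A$ is the best member of $\mathscr M_n$.

By (2), the difference $N_r(A-1)-N_r(A)$ equals $1+(r-A+\delta)_+$ for $r<A$. It equals $-r$ for $A\le r<B$, and it is nonpositive for $r\ge B$. Hence
$$E_{A-1}-E_A\le\zeta(\lambda)+\delta^2(A-\delta)^{-\lambda}-\delta B^{-s}\longrightarrow-\infty .$$
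So for large $A$, no member of $\mathscr M_n$ is a minimizer. By the first assertion, $S_{A-1}$ is the unique minimizer. ∎

### Proof of Theorem 4

Define
$$H(\theta)=\int_\theta^1\Big(1-\frac{y^{-s}-1}s\Big)dy=\frac1s\Big(\lambda(1-\theta)-\int_\theta^1y^{-s}\,dy\Big).$$
The function $H$ is strictly concave, with $H(1)=0$ and $H'(1)=-1$. Its limit at $0$ is $-s/(1-s)$ if $s<1$, and $-\infty$ otherwise. So $H$ has a unique zero $\theta(\lambda)$ in $(0,1)$. It is negative to the left of this zero and positive between it and $1$.

By compactness, it suffices to consider sequences $n\to\infty$ along which $\theta_n=k_l/l$ converges to some $\theta\ne\theta(\lambda)$. If $\theta=1$, then $m_l=o(l)$ and Lemma 8 applies.

Suppose $0<\theta<1$, and sum (12) over $A\le x<l$. There are three contributions.

- We have $\sum_xd_x=m_l-m=(1-\theta+o(1))\,l$, and every $r$ occurring in $U_x$ is $l+O(\sqrt l)$. So $\sum_xU_x=(1-\theta+o(1))\,l^{1-s}$.
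- There are $O(\sqrt l)$ values of $x$, so $\sum_xm_{x+1}J(q_x)=O(l^{1/2-s})$.
- In the double sums, $i$ runs once through $(k_l,k_A]$, and $k_A=l-O(\sqrt l)$. The inner sum equals $l^{-s}\big(\frac{(i/l)^{-s}-1}s+o(1)\big)$, uniformly in $i$.

Together these give
$$l^{s-1}(E_l-E_A)\to H(\theta). \tag{17}$$

If $\theta=0$, fix $\eta\in(0,\theta(\lambda))$ and discard the terms with $i<\eta l$ from the double sums. This gives
$$\limsup\ l^{s-1}(E_l-E_A)\le\eta+H(\eta),$$
which is negative for small $\eta$. Both comparisons in the theorem follow.

The sequence $\theta_n$ is equidistributed in $[0,1]$, since it takes each value $k/l$ twice as $n$ runs from $l^2+1$ to $l^2+2l$. The condition $A=l$ forces $\theta_n=1-O(l^{-1/2})$, so it holds only on a set of density zero. By Theorems 2 and 3, outside a set of density zero every minimizer is $S_A$ or $S_l$. The density statement follows. ∎

**Remark.** Read literally, Theorem 1 of [JRS] says that each set outside $\mathscr M_n$ is worse than *every* member of $\mathscr M_n$. That reading fails for every $\lambda>1$.

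To see this, fix $\theta\in(\theta(\lambda),1)$ and take $n=A(A+\delta)-2$ with $\delta\sim2\sqrt{(1-\theta)A}$. Then $\theta_n\to\theta$, so by (17) the difference $E_l-E_A$ is positive and of order $l^{2-\lambda}$. The $A\times B$ rectangle with two opposite corners removed is not in $\mathscr M_n$. Yet half its nonlocal perimeter is $E_A+(A-1)^{-\lambda}$, which is less than $E_l$ for large $A$.
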